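\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\N{{\cal N}}
\def\A{{\cal A}}
\def\Sc{{\cal S}}
\def\Q{{\cal Q}}
\def\D{{\cal D}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Hh{{\mathbb H}}
\def\Pp{{\mathbb P}}
\def\Ee{{\mathbb E}}
\def\d{{\rm d}}
\def\dd{{\bf d}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\Hel{{\rm Hel}}
\allowdisplaybreaks

\title{Strong Invariance Principles for Symmetric Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a symmetric jump process on $\R^d$ with a measurable jumping kernel $J(x,y)$ that is non-degenerate near the diagonal, and put $\nu(r)=\sup_x\int_{\{|x-y|>r\}}J(x,y)\,\d y$. Under the second moment condition $\int_1^\infty r\nu(r)\,\d r<\infty$, we couple $X$ with a uniformly elliptic symmetric diffusion $Y$ so that
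$$|X_t-Y_t|=o\big(\sqrt{t\log\log t}\big)\quad\text{a.s.}$$
If $\int_1^\infty r^{q-1}\nu(r)\,\d r<\infty$ and $q>2$ is close enough to $2$, the error improves to $o(t^{1/q})$. Neither moment condition can be weakened. These results extend theorems of Strassen and Major to processes with no periodicity, no stationarity and, in general, no scaling limit. The proofs rest on a comparison of the two heat kernels for large time.
\end{abstract}

\section{Introduction and Main Results}

This paper studies how closely the paths of a symmetric jump process with finite second moments can be followed by those of a diffusion. An approximation of this kind transfers almost sure limit theorems, and in particular upper rate functions, from the diffusion to the jump process.

For a centered random walk or L\'evy process $X$ with finite variance, Strassen \cite{St64} constructed a Brownian motion $B$ with $|X_t-B_t|=o(\sqrt{t\log\log t})$ a.s. The law of the iterated logarithm for $X$, with its exact constant and in its functional form, is a consequence. If the $q$-th moment is finite for some $q>2$, the error is $o(t^{1/q})$. This is due to Major \cite{Ma76} for $q\le3$ and to Koml\'os, Major and Tusn\'ady \cite{KMT} for $q>3$; see \cite{Ei89} for higher dimensions. All these proofs use the independence of the increments.

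Shiozawa and Wang \cite{SW} asked to what extent a finite second moment forces Brownian behavior on the symmetric jump processes generated by Dirichlet forms. They proved that $C\sqrt{t\log\log t}$ is an upper rate function for large $C$, and is not one for small $C$, when the long jumps satisfy
\begin{equation}\label{e:SW}
J(x,y)\le c|x-y|^{-d-2}\log^{-1-\eps}(e+|x-y|).
\end{equation}
Bae, Kang, Kim and Lee \cite{BKKL} later reached the exact second moment condition for kernels comparable to a radial function with weak scaling. Both papers determine the order of growth of the paths. Our aim is to prove the strong invariance principles themselves, with no pointwise upper bound on the kernel.

Let $d\ge1$, let $J$ be a non-negative measurable function on $\R^d\times\R^d$, and set
$$\E(u,v)=\iint (u(y)-u(x))(v(y)-v(x))J(x,y)\,\d x\,\d y,$$
$$\nu(r)=\sup_{x}\int_{\{|x-y|>r\}}J(x,y)\,\d y,\qquad
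\theta(r)=\sup_{x}\int_{\{|x-y|>r\}}|x-y|^2J(x,y)\,\d y.$$
The cubes of a fixed grid of mesh $1/(2\sqrt d)$ are called \emph{tiles}. The following is in force everywhere below.

\begin{assum}\label{assum}\rm There are $\kappa\in(0,1)$ and $\alpha\in(0,2)$ such that
\begin{itemize}
\item[(i)] $J(x,y)=J(y,x)$;
\item[(ii)] $J(x,y)\ge\kappa|x-y|^{-d-\alpha}$ if $x\neq y$ lie in one tile, and $J(x,y)\ge\kappa$ if they lie in two tiles with a common face;
\item[(iii)] $\theta(0)\le1/\kappa$.
\end{itemize}
\end{assum}

\noindent Condition (ii) holds if $J(x,y)\ge\kappa|x-y|^{-d-\alpha}$ for $0<|x-y|<1$, as is assumed in \cite{SW}. Let $\F$ be the closure of the compactly supported Lipschitz functions in the norm $(\E(u,u)+\|u\|_2^2)^{1/2}$. We write $X$ for the Hunt process of the regular Dirichlet form $(\E,\F)$. It may start at any point outside a properly exceptional set $\N$.

Let $\Sc(\Lambda)$ be the set of measurable functions $\sigma:\R^d\to[\Lambda^{-1},\Lambda]$, and let $Y^\sigma$ be the diffusion with generator ${\rm div}(\sigma\nabla\,\cdot\,)$. Here is our main theorem.

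\begin{thm}\label{main}
There are constants $\Lambda\ge1$ and $q_0>2$, depending only on $d$, $\alpha$ and $\kappa$, with the following properties.
\begin{itemize}
\item[$(1)$] If
\begin{equation}\label{e:m2}\int_1^\infty r\nu(r)\,\d r<\infty,\end{equation}
then there is $\sigma\in\Sc(\Lambda)$ such that, for every $x\in\R^d\setminus\N$, the processes $X$ and $Y^\sigma$ started at $x$ can be realized on one probability space with
$$|X_t-Y^\sigma_t|=o\big(\sqrt{t\log\log t}\big)\quad\text{as }t\to\infty,\quad\text{a.s.}$$
\item[$(2)$] If $2<q<q_0$ and
\begin{equation}\label{e:mq}\int_1^\infty r^{q-1}\nu(r)\,\d r<\infty,\end{equation}
then the same statement holds with the error $o(t^{1/q})$.
\end{itemize}
\end{thm}

Condition \eqref{e:SW} implies \eqref{e:m2}. By (1) and the law of the iterated logarithm for diffusions \cite{BK00}, the quantity $\limsup_{t\to\infty}|X_t|/\sqrt{t\log\log t}$ is a.s.\ a positive finite constant, the same one as for $Y^\sigma$. The rescaled paths of the two processes also have the same cluster set. Part (2) carries over Chung's law as well. In general $Y^\sigma$ cannot be a Brownian motion, because the medium may look different on different scales.

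\begin{rem}\rm
(i) For a L\'evy process, \eqref{e:m2} and \eqref{e:mq} say that the second, respectively the $q$-th, moment is finite, and they are necessary. If \eqref{e:m2} fails, the law of the iterated logarithm fails \cite{St66}. If \eqref{e:mq} fails, $X$ makes jumps longer than $t^{1/q}$ at arbitrarily large times $t$.

(ii) The theorem covers continuous time random walks on $\Z^d$ with arbitrary symmetric rates $c(z,z')$ that are bounded below between nearest neighbors and satisfy the analogue of \eqref{e:m2} or \eqref{e:mq}. Index the tiles by $\Z^d$. Take $J$ proportional to $c(z,z')$ between different tiles, and $J(x,y)=|x-y|^{-d-1/2}$ inside each tile. Averaging over tiles then commutes with the generator, so the tile containing $X_t$ performs the given walk.

(iii) The constant $q_0$ is not explicit. For larger $q$ we only get the errors $o(t^{1/q'})$ with $q'<q_0$, and we do not know whether the full theorem of \cite{KMT} extends to this setting. We also make no claim when only $\theta(0)<\infty$ is assumed.
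\end{rem}

Three obstacles have to be overcome.
\begin{itemize}
\item[(1)] No cell problem or ergodic theorem identifies $\sigma$, and compactness yields diffusions only along subsequences of scales. We build $\sigma$ by successive corrections. An error of size $\eps$ is cancelled by the second order effect of oscillations of amplitude $\sqrt\eps$. This effect is familiar from small amplitude homogenization \cite{Ta90}, and its iterated use is in the spirit of Nash \cite{Na54}.
\item[(2)] Under \eqref{e:m2} the heat kernels may merge so slowly that the two processes cannot be kept together. Once apart, they see different coefficients, so the errors cannot simply be added up. Instead we verify the hypothesis of Strassen's marriage theorem on path space. A path that travels far becomes exponentially more likely when it is slightly slowed down. This gain pays both for the difference between the kernels and for the difference between the starting points.
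\item[(3)] The error $o(t^{1/q})$ needs more than our bound in total variation. We use the Hellinger distance, which turns out to be smaller by a power, and we switch on each correction of $\sigma$ only far from the origin.
\end{itemize}

The earlier work closest to Section \ref{s:heat} is that of Stroock and Zheng \cite{SZ}, Bass and Kumagai \cite{BK08}, and Bass, Kumagai and Uemura \cite{BKU}. They prove weak convergence of symmetric Markov chains to symmetric diffusions when suitable local averages of the conductances converge. Homogenization of non-local operators has been studied in periodic media \cite{PZ,CCKW} and in stationary media \cite{BCKW}. For arbitrary local coefficients, quasi-local effective models are constructed in \cite{GP}. We do not know of an earlier strong invariance principle for symmetric jump processes in arbitrary media.

Section \ref{s:known} collects known results and two estimates for $X$. In Section \ref{s:heat} we construct the diffusions and compare heat kernels. Theorem \ref{main} is proved in Section \ref{s:proof}.

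Unless indicated otherwise, $c$ and $C$ denote positive constants depending only on $d,\alpha,\kappa$ and $\Lambda$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2=L^2(\R^d)$. The family of cubes $r(z+[0,1)^d)$, $z\in\Z^d$, is denoted by $\Q_r$, and $kQ$ is the concentric dilate of a cube $Q$.

\section{Known results and preliminary estimates}\label{s:known}

Let $\A(\Lambda)$ be the set of measurable symmetric matrix fields $a$ with $\Lambda^{-1}I\le a\le\Lambda I$. Put $L_a=-{\rm div}(a\nabla\,\cdot\,)$, and regard $\Sc(\Lambda)$ as a subset of $\A(\Lambda)$. The semigroup and the heat kernel of $Y^\sigma$ are $P^\sigma_t$ and $p^\sigma(t,x,y)$.

\begin{thm}\label{t:diff}
There is $\beta\in(0,1)$, depending only on $d$ and $\Lambda$, such that the following hold for $\sigma\in\Sc(\Lambda)$.
\begin{itemize}
\item[\rm(i)] {\rm(Nash and Aronson; see \cite{Str88})} The process $Y^\sigma$ is conservative, and
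\begin{gather*}
ct^{-d/2}e^{-C|x-y|^2/t}\le p^\sigma(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\\
\|p^\sigma(t,x,\cdot)-p^\sigma(t,x',\cdot)\|_1\le C\Big(\frac{|x-x'|}{\sqrt t}\Big)^{\beta},\qquad
\Pp^x\Big(\sup_{s\le t}|Y^\sigma_s-x|>r\Big)\le Ce^{-cr^2/t}.
\end{gather*}
\item[\rm(ii)] {\rm(Meyers \cite{Me63}, combined with H\"older's inequality)} If $E$ is a measurable subset of a unit cube, then $\|\nabla w\|_{L^2(E)}\le C|E|^\beta(\|\nabla w\|_2+\|L_\sigma w\|_2)$.
\item[\rm(iii)] {\rm(\cite{CGT,Si04})} If $\psi$ is even and its Fourier transform is integrable and supported in $[-r,r]$, then $\psi(\sqrt{L_\sigma})f$ is supported within distance $r\sqrt\Lambda$ of the support of $f$.
\end{itemize}
\end{thm}

We write $a_k\xrightarrow{G}a$ if $L_{a_k}\to L_a$ in the strong resolvent sense.

\begin{thm}\label{t:G}{\rm(Spagnolo, Murat and Tartar; see \cite[Chapter 5]{JKO}. Part (iv) is from \cite{MS}.)}
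\begin{itemize}
\item[\rm(i)] $\A(\Lambda)$ is sequentially compact for this convergence.
\item[\rm(ii)] If two convergent sequences agree on an open set, then their limits agree a.e.\ there.
\item[\rm(iii)] Let $a_k\xrightarrow{G}a$, let $w_k\to w$ weakly in $H^1_{\rm loc}$, and let $L_{a_k}w_k$ be bounded in $L^2_{\rm loc}$. Then $a_k\nabla w_k\to a\nabla w$ weakly in $L^2_{\rm loc}$, and $a_k\nabla w_k\cdot\nabla w_k\to a\nabla w\cdot\nabla w$ as distributions.
\item[\rm(iv)] Every $a\in\A(\Lambda)$ is the limit of a sequence in $\Sc(\Lambda')$, where $\Lambda'$ depends only on $d$ and $\Lambda$.
\end{itemize}
\end{thm}

We shall use two coupling theorems.

\begin{thm}\label{t:coup}
{\rm(i) (Strassen \cite{St65})} Let $\xi,\xi'$ be random elements of a Polish metric space, and let $F^r$ denote the closed $r$-neighborhood of $F$. If $\Pp(\xi\in F)\le\Pp(\xi'\in F^r)+\eps$ for all Borel sets $F$, then there is a coupling with $\Pp({\rm dist}(\xi,\xi')>r)\le\eps$.

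{\rm(ii) (Goldstein \cite{Go79})} Let $(\xi_n)$ and $(\xi'_n)$ be random sequences in $\R^d$. If the total variation distance between the laws of $(\xi_i)_{i\ge n}$ and $(\xi'_i)_{i\ge n}$ tends to $0$, then there is a coupling under which a.s.\ $\xi_n=\xi_n'$ for all large $n$.
\end{thm}

We turn to $X$. Let $H$ be the non-negative self-adjoint operator of $(\E,\F)$, let $P_t=e^{-tH}$, and put
$$\Gamma(u,v)(x)=\int(u(y)-u(x))(v(y)-v(x))J(x,y)\,\d y.$$
For $K\ge1$, a superscript $(K)$ refers to the truncated kernel $J(x,y)\one_{\{|x-y|\le K\}}$. All these processes are conservative by \cite{MU11}. Let $\zeta_K$ be the time of the first jump of $X$ longer than $K$. By the L\'evy system formula, such jumps occur at a rate of at most $2\nu(K)\le2\theta(K)/K^2$. \emph{Rescaling by $r$} means passing to $r^{d+2}J(rx,ry)$ and $\sigma(rx)$. It preserves $\theta(0)$ and $\Sc(\Lambda)$.

Fix a smooth probability density $\chi$ supported in the unit ball, and write $\bar u=\chi*u$.

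\begin{lem}\label{l:form}
For $u\in\F$ and $K\ge1$,
\begin{gather}
|\nabla\bar u(x)|^2\le C\int_{B(x,2)}\Gamma^{(1)}(u,u),\qquad\|u-\bar u\|_2^2\le C\E^{(1)}(u,u),\label{e:moll}\\
\E^{(K)}(u,u)\le\E(u,u)\le(1+C\theta(K))\,\E^{(K)}(u,u).\label{e:trunc}
\end{gather}
\end{lem}
\begin{proof}
Chaining through adjacent tiles gives $\iint_{B(x,1)^2}(u(y)-u(z))^2\,\d y\,\d z\le C\int_{B(x,2)}\Gamma^{(1)}(u,u)$, and \eqref{e:moll} follows. Let $M$ be the Hardy--Littlewood maximal function of $|\nabla\bar u|$. Then $|\bar u(x)-\bar u(y)|\le C|x-y|(M(x)+M(y))$; see \cite{Ha96}. By the symmetry of $J$,
$$(\E-\E^{(K)})(u,u)\le C\theta(K)\|M\|_2^2+C\nu(K)\|u-\bar u\|_2^2\le C\theta(K)\E^{(1)}(u,u).\qedhere$$
\end{proof}

\begin{lem}\label{l:exit}
After enlarging $\N$, the process $X$ has a symmetric heat kernel on $\R^d\setminus\N$, and $p(t,x,y)\le Ct^{-d/2}$ for $t\ge1$. Moreover, for $1\le K\le\sqrt t$, $A>0$ and $x\notin\N$,
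$$\Pp^x\Big(\sup_{s\le t,\ s<\zeta_K}|X_s-x|>A\sqrt t\Big)\le
\begin{cases}C_\lambda e^{-\lambda A}&\text{for every }\lambda>0,\\ Ce^{-cA^2}&\text{if }A\le\sqrt t/K.\end{cases}$$
\end{lem}
\begin{proof}
For all $r>0$ we have $\|u\|_2^2\le C(r^\alpha\vee r^2)\E^{(1)}(u,u)+Cr^{-d}\|u\|_1^2$. For $r\le1$ this follows by averaging $u$ over subcubes of the tiles with side comparable to $r$. For $r\ge1$ it follows from \eqref{e:moll} and the classical Nash inequality for $\bar u$. Hence, after rescaling by $\sqrt t\ge1$, the form $\E$ and each $\E^{(K)}$ satisfy
$$\|u\|_2^{2+2\alpha/d}\le C\big(\E(u,u)+\|u\|_2^2\big)\|u\|_1^{2\alpha/d}.$$
The first assertion now follows from \cite[Theorem 2.1]{CKS} and \cite[Theorem 3.1]{BBCK}. Davies' method \cite[Theorem 3.25]{CKS}, applied to $\lambda$-Lipschitz functions as in \cite[Section 3.1]{SW}, gives
$$p^{(K)}(t,x,y)\le Ct^{-d/2}\exp\big(-\lambda|x-y|+Ct\lambda^2e^{2\lambda K}\big),\qquad t\ge1,\ \lambda>0.$$
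By the strong Markov property and conservativeness, for $\lambda\ge t^{-1/2}$,
$$\Pp^x\Big(\sup_{s\le t}|X^{(K)}_s-x|>r\Big)\le2\sup_{z,\ t\le s\le2t}\Pp^z\big(|X^{(K)}_s-z|\ge r/2\big)\le Ce^{-\lambda r/4+Ct\lambda^2e^{2\lambda K}}.$$
Take $\lambda\sqrt t$ to be a large constant, or a small multiple of $A$. By Meyer's construction \cite[Section 3]{BGK}, $X$ killed at $\zeta_K$ is a subprocess of $X^{(K)}$. This proves the second assertion for a.e.\ $x$. The Markov property at a time $s\downarrow0$ extends it to all $x\notin\N$.
\end{proof}

\section{Heat kernel comparison}\label{s:heat}

In this section we assume that $\theta(r)\to0$ as $r\to\infty$. This follows from \eqref{e:m2}, because $\theta(r)\le r^2\nu(r)+2\int_r^\infty s\nu(s)\,\d s$.

\subsection{Approximation of the generator}

For a non-negative self-adjoint operator $A$ and $R>0$, put $A_{[R]}=A(1+R^2A)^{-1}$. Equivalently,
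\begin{equation}\label{e:yos}
\langle A_{[R]}u,u\rangle=\inf_v\big\{\|A^{1/2}v\|_2^2+R^{-2}\|u-v\|_2^2\big\}.
\end{equation}
We measure the distance between two operators on scales larger than $R$ by
$$\dd_R(A,B)=\inf\{\eps\ge0:\ e^{-\eps}B_{[R]}\le A_{[R]}\le e^\eps B_{[R]}\}.$$
This satisfies the triangle inequality. By \eqref{e:yos}, $\dd_R(A,B)\le\eps$ whenever the forms of $A$ and $B$ agree up to a factor $e^{\pm\eps}$. Since $(A_{[R]})_{[r]}=A_{[\sqrt{R^2+r^2}]}$, the distance is non-increasing in $R$. Using \eqref{e:trunc}, we also get
\begin{equation}\label{e:dist}
\dd_R(H,H^{(K)})\le C\theta(K),\qquad\dd_R(L_\sigma,L_{\sigma'})\le\|\log(\sigma'/\sigma)\|_\infty.
\end{equation}

\begin{thm}\label{t:gen}
There is $\Lambda=\Lambda(d,\kappa)$ such that, for each $\gamma\in(0,1/5]$, there are constants $\eps_0\in(0,1)$ and $C_\gamma$, independent of $J$, with the following property. Put $\eps_{k+1}=\eps_k^{1+\gamma}$, let $1\le K_0\le K_1\le\cdots$ satisfy $\theta(K_k)\le\eps_k/C_\gamma$, and put $R_k=K_k\eps_k^{-C_\gamma}$. Then there are $\sigma_k\in\Sc(\Lambda)$ with
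$$\dd_{R_k}(H,L_{\sigma_k})\le\eps_k,\qquad\|\log(\sigma_{k+1}/\sigma_k)\|_\infty\le\eps_k^{(1-\gamma)/2}.$$
\end{thm}

The proof has two ingredients: a first approximation, obtained by compactness, and a correction that improves any sufficiently good approximation.

\begin{prop}\label{p:init}
There is $\Lambda_0=\Lambda_0(d,\kappa)$ such that for every $\eps>0$ there is $M$, independent of $J$, with the following property. For every $K\ge1$, some $\sigma\in\Sc(\Lambda_0)$ satisfies $\dd_{MK}(H^{(K)},L_\sigma)\le\eps$.
\end{prop}

\begin{prop}\label{p:newton}
Let $r\ge1$, $\sigma\in\Sc(\Lambda)$ and $\dd_r(H^{(r)},L_\sigma)\le\eps\le c$. Then there is a function $\sigma'$ with
$$\|\log(\sigma'/\sigma)\|_\infty\le\eps^{1/2}\log^C(1/\eps),\qquad\dd_{r\eps^{-C}}(H^{(r)},L_{\sigma'})\le\eps^{4/3}.$$
\end{prop}

We first deduce the theorem from these propositions.

\begin{proof}[Proof of Theorem $\ref{t:gen}$]
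Let $\Lambda=2\Lambda_0$. Take $\eps_0$ small, in particular so that $\sum_k\eps_k^{(1-\gamma)/2}\le\log2$. This keeps every $\sigma_k$ in $\Sc(\Lambda)$. If $C_\gamma$ is large, Proposition \ref{p:init} and \eqref{e:dist} provide $\sigma_0\in\Sc(\Lambda_0)$.

Given $\sigma_k$, let $r=K_{k+1}\eps_k^{-C_\gamma}$. Then $\dd_r(H,H^{(r)})\le\eps_{k+1}/2$ and $\dd_r(H^{(r)},L_{\sigma_k})\le2\eps_k$. Proposition \ref{p:newton} gives $\sigma_{k+1}$ with the required size of correction and with
$$\dd_{r\eps_k^{-C}}(H,L_{\sigma_{k+1}})\le(2\eps_k)^{4/3}+\eps_{k+1}/2\le\eps_{k+1}.$$
Finally, $r\eps_k^{-C}\le R_{k+1}$ if $\gamma C_\gamma\ge C$.
\end{proof}

We say that a symmetric bilinear form $D$ is \emph{carried by $U$ with bound $b$} if $|D(u,u)|\le b\int_U|\nabla u|^2$ for all $u$. Let $\D(r,b)$ be the set of sums $\sum_{Q\in\Q_r}D_Q$ in which each $D_Q$ is carried by $5Q$ with bound $b$. For $0<\varrho\le1$, let ${\cal J}(\varrho)$ be the set of operators belonging to the kernels
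$$r^{d+2}J(rx+z,ry+z)\one_{\{|x-y|\le\varrho\}},\qquad r\ge1/\varrho,\quad z\in\R^d,$$
where $J$ is any kernel satisfying Assumption \ref{assum}.

\begin{lem}\label{l:local}
Let $A\in{\cal J}(\varrho)$, $\sigma\in\Sc(\Lambda)$, $L=L_\sigma$ and $V=A_{[1]}-L_{[1]}$. Suppose that $\|\one_QV\|\le\eps\le1/3$ for all $Q\in\Q_1$, and put $\ell=\lceil C\log(1/\eps)\rceil$. Then $\pm V\le C\eps\ell^{d+2}L_{[1]}$. Moreover, the form of $V$ equals $D+D'$, where $D\in\D(\ell,C\eps\ell^{2d+2})$ and $|D'(u,u)|\le\eps^2\|\nabla u\|_2^2$.
\end{lem}
\begin{proof}
Let $\psi$ be bounded and $\lambda$-Lipschitz, with $\lambda\le1$. The product of the increments of $e^\psi u$ and $e^{-\psi}u$ between $x$ and $y$ is
$$(u(x)-u(y))^2-2\big(\cosh(\psi(x)-\psi(y))-1\big)u(x)u(y).$$
So the form of $A$, evaluated at $(e^\psi u,e^{-\psi}u)$, is at least $-C\lambda^2\|u\|_2^2$. For small $\lambda$ this gives $\|e^\psi(1+A)^{-1}e^{-\psi}\|\le2$. Writing $Q_z=z+[0,1)^d$, we conclude that
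\begin{equation}\label{e:decay}
\|\one_{Q_z}(1+A)^{-1}\one_{Q_{z'}}\|\le Ce^{-c|z-z'|}.
\end{equation}
The same holds for $L$. Since $V=(1+L)^{-1}-(1+A)^{-1}$, the form $V_{zz'}(f,g)=\langle\one_{Q_z}f,V\one_{Q_{z'}}g\rangle$ has norm at most $\eps\wedge Ce^{-c|z-z'|}$.

Conservativeness gives $\sum_{z'}V_{zz'}(f,1)=0$. Let $u_z$ be the mean of $u$ on $Q_z$. Expanding the right side below, we find
$$\langle Vu,u\rangle=\sum_{z,z'}\Big(V_{zz'}(u-u_{z'},u-u_z)+\tfrac12(u_z-u_{z'})^2V_{zz'}(1,1)\Big).$$
The $(z,z')$ term is at most $2\|V_{zz'}\|I_{zz'}$ in absolute value, where $I_{zz'}=\iint_{Q_z\times Q_{z'}}(u(x)-u(y))^2\,\d x\,\d y$. By Plancherel's theorem,
$$\sum_zI_{z,z+k}\le C(1+|k|)^2\langle(-\Delta)_{[1]}u,u\rangle\le C(1+|k|)^2\langle L_{[1]}u,u\rangle.$$
Summing over $k$ proves the first claim. It also shows that the terms with $|z-z'|>\ell$ make up an admissible $D'$. Group the other terms according to the cube $Q\in\Q_\ell$ containing $z$. There are at most $C\ell^{2d}$ terms in a group, and each has $I_{zz'}\le C\ell^2\int_{5Q}|\nabla u|^2$ by the Poincar\'e inequality.
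\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:init}$]
(1) Let $A_k\in{\cal J}(\varrho_k)$ with $\varrho_k\to0$. We show that a subsequence converges in the strong resolvent sense to some $L_a$ with $a\in\A(\Lambda_1)$, where $\Lambda_1=\Lambda_1(d,\kappa)$. The argument is Tartar's energy method.

Let $J_k$, $\E_k$ and $\Gamma_k$ belong to $A_k$. For $f\in L^2$ put
$$u_k=(1+A_k)^{-1}f,\qquad F_k(x)=\int(u_k(y)-u_k(x))(y-x)J_k(x,y)\,\d y.$$
Then $\E_k(u_k,u_k)\le\|f\|_2^2$ and $|F_k|^2\le\kappa^{-1}\Gamma_k(u_k,u_k)$. By the rescaled form of \eqref{e:moll}, any sequence bounded in $L^2$ and in $\E_k$-energy is precompact in $L^2_{\rm loc}$, with limits in $H^1$. Using \eqref{e:decay} and a diagonal argument, we may assume that for every $f$ we have $u_k\to u$ in $L^2$ and $F_k\to F$ weakly in $L^2$.

For $\phi\in C_c^\infty$, Taylor's formula gives $\|\Gamma_k(u_k,\phi)-F_k\cdot\nabla\phi\|_2=O(\varrho_k)$. Hence $u-{\rm div}F=f$. Let $u_k',u',F'$ correspond to a second function $f'$. By the symmetry of $J_k$,
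\begin{align*}
\int\phi\,\Gamma_k(u_k,u'_k)&=\E_k(u_k,\phi u'_k)-\int u'_k\Gamma_k(u_k,\phi)\\
&\longrightarrow\int(f-u)\phi u'-\int u'F\cdot\nabla\phi=\int\phi\,F\cdot\nabla u'.
\end{align*}
Therefore $F\cdot\nabla u'=F'\cdot\nabla u$ a.e. By \eqref{e:moll} and lower semicontinuity, also $|F|^2+|\nabla u|^2\le CF\cdot\nabla u$ a.e.

Let $f$ range over a countable dense $\mathbb Q$-linear subspace of $L^2$. For a.e.\ $x$, the assignment $\nabla u(x)\mapsto F(x)$ defines a bounded, symmetric and coercive linear map $B$ from a subspace of $\R^d$ into $\R^d$. Let $\Pi$ be the orthogonal projection onto that subspace. For large $C$, the matrix $a=B\Pi+(B\Pi)^T-\Pi B\Pi+C(I-\Pi)$ extends $B$ and defines an element of $\A(\Lambda_1)$. Thus $u=(1+L_a)^{-1}f$.

(2) Fix a metric for strong resolvent convergence. By (1) and Theorem \ref{t:G}(iv), there is $\Lambda_0$ such that each $A\in{\cal J}(\varrho)$ is within $\delta(\varrho)$ of $\{L_\sigma:\sigma\in\Sc(\Lambda_0)\}$, where $\delta(\varrho)\to0$ as $\varrho\to0$. For $z\in\Z^d$, choose $\sigma^z\in\Sc(\Lambda_0)$ such that $A$ and $L_{\sigma^z}$ are within $2\delta(\varrho)$ after the origin is moved to $z$. Define $\sigma=\sigma^z$ on $Q_z$, and let $V$ be as in Lemma \ref{l:local}.

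We claim that $\sup_z\|\one_{Q_z}V\|\to0$ as $\varrho\to0$, uniformly in $A$. By translation, it suffices to consider $z=0$ along a sequence $A_k\to L_a$ as in (1). For every fixed $z$ we have $\sigma_k^z\xrightarrow{G}a$. So $\sigma_k\xrightarrow{G}a$ by Theorem \ref{t:G}(i) and (ii), and $V_k\to0$ strongly. If $(f_k)$ is bounded in $L^2$, then $V_kf_k\to0$ weakly because $V_k$ is self-adjoint. This sequence is also precompact in $L^2(Q_0)$, which proves the claim.

By Lemma \ref{l:local}, $\dd_1(A,L_\sigma)\le\eps$ when $\varrho=1/M$ is small enough. Apply this to $H^{(K)}$ rescaled by $MK$.
\end{proof}

\subsection{The correction step}

This subsection proves Proposition \ref{p:newton}. Fix $\sigma\in\Sc(\Lambda)$ and write $L=L_\sigma$. Let $\Hh$ be the space of functions with gradient in $L^2$, modulo constants, with the inner product $(u,v)=\int\sigma\nabla u\cdot\nabla v$. The space $C_c^\infty$ is dense in $\Hh$, and $L^{1/2}$ extends to a unitary map from $\Hh$ onto $L^2$. Thus functions of $L$ act on $\Hh$. We identify bounded forms on $\Hh$ with operators. For a bounded function $h$ and an operator $B$, define
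$$(T_hu,v)=\int h\,\sigma\nabla u\cdot\nabla v,\qquad\Psi_R=(1+R^2L)^{-1/2},\qquad\|B\|_R=\|\Psi_RB\Psi_R\|.$$
The key fact is that every local form looks like $T_g-T_h^2$ on large scales.

\begin{prop}\label{p:key}
For $D\in\D(r,1)$ and $\tau\in(0,1/2)$, there are functions $g$ and $h$, bounded by $C$, such that
$$\|T_h\|_R+\|D-T_g+T_h^2\|_R\le\tau,\qquad R=r\tau^{-C}.$$
\end{prop}

We need two lemmas. Fix a real even Schwartz function $\varphi$ with $\varphi(0)=1$ and $|\varphi|\le1$, whose Fourier transform is supported in $\{|s|\le1/(2\sqrt\Lambda)\}$. Put $\Phi_r=\varphi(r\sqrt L)$ and $\Phi=\Phi_1$. By the spectral theorem $\|(1-\Phi_r)\Psi_R\|\le Cr/R$, so
\begin{equation}\label{e:smooth}
\|B-\Phi_rB\Phi_r\|_R\le C\|B\|\,r/R.
\end{equation}

\begin{lem}\label{l:smooth}
Let $u\in\Hh$, and let $Q$ be a cube of side $r$.
\begin{itemize}
\item[\rm(i)] If $Lu=0$ in an open set $U$, then $\nabla\Phi_ru=\nabla u$ at distance more than $r/2$ from $U^c$.
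\item[\rm(ii)] For $E\subset Q$, $\|\nabla\Phi_ru\|_{L^2(E)}\le C(|E|/|Q|)^\beta\|\nabla u\|_{L^2(5Q)}$.
\item[\rm(iii)] The map $\one_Q\nabla\Phi_r:\Hh\to L^2$ has Hilbert--Schmidt norm at most $C$.
\end{itemize}
\end{lem}
\begin{proof}
We may take $r=1$. By the Paley--Wiener theorem, Theorem \ref{t:diff}(iii) applies to $\psi(s)=(1-\varphi(s))/s^2$. The identity $\langle u-\Phi u,f\rangle=(u,\psi(\sqrt L)f)$ then gives (i).

Let $\tilde u$ be obtained by subtracting from $u$ its mean on $5Q$ and multiplying by a fixed cutoff function, equal to $1$ on $4Q$ and supported in $5Q$. By the Poincar\'e inequality and (i),
\begin{equation}\label{e:cut}
\|\tilde u\|_{H^1}\le C\|\nabla u\|_{L^2(5Q)},\qquad\nabla\Phi u=\nabla\Phi\tilde u\quad\text{on }3Q.
\end{equation}
Theorem \ref{t:diff}(ii), applied to $\Phi\tilde u$, gives (ii). By Theorem \ref{t:diff}(i), $(1+L)^{-d}$ maps $L^2$ boundedly into $L^\infty$, and hence so does $L^{1/2}\Phi$. Therefore $\one_{5Q}L^{1/2}\Phi$ and its adjoint have Hilbert--Schmidt norm at most $C$ on $L^2$. With \eqref{e:cut} this proves (iii).
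\end{proof}

\begin{lem}\label{l:step}
There is an integer $M=M(d,\Lambda)\ge4$ with the following property. Let $D=\sum D_Q$, where the sum is over the cubes $Q\in\Q_{1/M}$ inside $Q_0=[0,1)^d$ and $D_Q$ is carried by $5Q$ with bound $1$. Then there are functions $g,h_1,\dots,h_M$, bounded by $M$ and supported in $2Q_0$, such that $\Phi(D-T_g+\sum_iT_{h_i}^2)\Phi$ is carried by $5Q_0$ with bound $1/4$.
\end{lem}
\begin{proof}
Suppose that for each $M=k$ the assertion fails for some $\sigma_k$ and $D_k$. We pass to a subsequence with $\sigma_k\xrightarrow{G}a$. Operators built from $\sigma_k$ carry a superscript $k$; those without one are built from $a$ by the same formulas. By \eqref{e:cut}, the required bound only has to be checked on a bounded subset of $H^1_0(5Q_0)$, which is precompact in $L^2$.

For $u\in L^2$ put $w_k=\Phi^ku$ and $w=\Phi u$. Then $w_k\to w$ in $L^2$, and $\|\nabla w_k\|_2+\|L_{\sigma_k}w_k\|_2\le C\|u\|_2$. So Theorem \ref{t:G}(iii) applies to $w_k$.

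(1) \emph{The limit of $D_k$.} Consider the signed measure that gives mass $D_{k,Q}(w_k,w_k)$ to the center of each $Q$. Its total variation is at most $C\|u\|_2^2$. Along a subsequence these measures converge weakly for every $u$. By Theorem \ref{t:G}(iii), the limit has a density bounded in absolute value by $C\one_{Q_0}|\nabla w|^2$. The density is quadratic in $u$. Let $u$ range over a countable dense $\mathbb Q$-linear subspace. Then, at a.e.\ $x$, the density is a bounded quadratic form in $\nabla w(x)$. Hence there is a bounded symmetric matrix field $b$, vanishing off $Q_0$, such that
$$D_k(w_k,w_k)\to\int b\nabla w\cdot\nabla w\quad\text{for all }u\in L^2.$$

(2) \emph{The limits of $T^k_g$ and $(T_h^k)^2$.} Let $g,h\in C_c^\infty$. Theorem \ref{t:G}(iii) gives $(T_g^kw_k,w_k)\to(T_gw,w)$. The function $v_k=T_h^kw_k$ has gradient bounded in $L^2$ and solves
$$L_{\sigma_k}v_k=f_k:=hL_{\sigma_k}w_k-\sigma_k\nabla w_k\cdot\nabla h.$$
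The $f_k$ have a common compact support and converge weakly in $L^2$ to $f=-{\rm div}(ha\nabla w)$. By Theorem \ref{t:G}(iii) again, $v_k\to T_hw$ in $L^2_{\rm loc}$ modulo constants. Therefore $\|T_h^kw_k\|^2=\int f_kv_k\to\|T_hw\|^2$.

(3) \emph{Oscillations.} Let $e$ be a unit vector, $\omega\in C_c^\infty$ and $h=\omega\cos(\lambda e\cdot x)$. We claim that
\begin{equation}\label{e:osc}
\lim_{\lambda\to\infty}\|T_hw\|^2=\frac12\int\omega^2\,\frac{(ae\cdot\nabla w)^2}{ae\cdot e}.
\end{equation}
Indeed, $\nabla T_hw$ is the $a$-orthogonal projection of $h\nabla w$ onto the gradient fields. Write $\omega\nabla w=\phi e+a^{-1}F$, where $\phi=\omega(ae\cdot\nabla w)/(ae\cdot e)$; then $F\cdot e=0$. The field $\cos(\lambda e\cdot x)\phi e$ is asymptotically a gradient in $L^2$, and $\cos(\lambda e\cdot x)F$ is asymptotically divergence free. For $\phi,F\in C_c^\infty$ this is seen from the potentials $\lambda^{-1}\sin(\lambda e\cdot x)\phi$ and $\lambda^{-1}\sin(\lambda e\cdot x)(F\otimes e-e\otimes F)$, and the general case follows by density. Thus $\|\nabla T_hw-\cos(\lambda e\cdot x)\phi e\|_2\to0$, which gives \eqref{e:osc}.

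(4) \emph{Conclusion.} Take $g=C\one_{Q_0}$ with $ga\ge b$. Approximate $a^{-1}(ga-b)a^{-1}$ uniformly by a finite sum $\sum_ic_i\,e_i\otimes e_i$, with constant unit vectors $e_i$ and bounded functions $c_i\ge0$ vanishing off $Q_0$. Put $\omega_i=(2c_i\,ae_i\cdot e_i)^{1/2}$. Mollify $g$ and the $\omega_i$, and then let $h_i=\omega_i\cos(\lambda e_i\cdot x)$ with $\lambda$ large. By \eqref{e:osc}, we can make
$$\int b\nabla w\cdot\nabla w-(T_gw,w)+\sum_i\|T_{h_i}w\|^2$$
as small as we wish, uniformly for $u$ in a given compact subset of $L^2$. The convergence in (1) and (2) is also uniform on that set, since the forms involved are uniformly bounded on $L^2$. So these fixed functions $g$ and $h_i$ work for all large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:key}$]
(1) Let $D_0=D$, and suppose that $D_j\in\D(rM^j,4^{-j})$. Apply Lemma \ref{l:step}, rescaled, in every $Q\in\Q_{rM^{j+1}}$. We obtain functions $g_Q$ and $h_{Q,i}$ supported in $2Q$, with $|g_Q|\le M4^{-j}$ and $|h_{Q,i}|\le M2^{-j}$. The form
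$$B_j=D_j-\sum_Q\Big(T_{g_Q}-\sum_iT_{h_{Q,i}}^2\Big)$$
has norm at most $C4^{-j}$, and $D_{j+1}:=\Phi_{rM^{j+1}}B_j\Phi_{rM^{j+1}}$ belongs to $\D(rM^{j+1},4^{-j-1})$.

Stop after $n=\lceil C\log(1/\tau)\rceil$ steps. Let $g$ be the sum of all the $g_Q$, list all the $h_{Q,i}$ as $(h_\iota)$, and put $T_\iota=T_{h_\iota}$. Then $D-T_g+\sum_\iota T_\iota^2=D_n+\sum_{j<n}(B_j-D_{j+1})$. By \eqref{e:smooth},
\begin{equation}\label{e:sumsq}
\Big\|D-T_g+\sum_\iota T_\iota^2\Big\|_R\le C4^{-n}+CrM^n/R\le\tau/2\qquad\text{for }R\ge r\tau^{-C}.
\end{equation}
Let $U_\iota$ be the cube supporting $h_\iota$, and let $b_\iota=\|h_\iota\|_\infty$. Then $|g|\le C$ and $\sum_\iota b_\iota\one_{U_\iota}\le C$.

(2) We now choose signs $s_\iota$ such that $h=\sum s_\iota h_\iota$ has the required properties. Let $\ell\ge10$ be an integer and let $\varrho\le1/10$. Rescale so that every $U_\iota$ has diameter at most $\varrho$. Lemma \ref{l:smooth}(ii) and duality give
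\begin{equation}\label{e:bessel}
\|\Phi T_\iota v\|\le C\varrho^\beta b_\iota\|\nabla v\|_{L^2(U_\iota)},\qquad\sum_\iota\|\Phi T_\iota v\|^2\le C\varrho^{2\beta}\|v\|^2.
\end{equation}
For $Q\in\Q_\ell$, write $\iota\in Q$ if the center of $U_\iota$ lies in $Q$. Put $W=1-\Phi^2$ and
$$h^Q=\sum_{\iota\in Q}s_\iota h_\iota,\qquad Z_Q=\sum_{\iota,\iota'\in Q,\ \iota\ne\iota'}s_\iota s_{\iota'}T_\iota WT_{\iota'}.$$
By Lemma \ref{l:smooth}(iii),
$$\sum_{\iota\in Q}\|T_\iota\Phi\|_{\rm HS}^2\le C\sum_{\iota\in Q}b_\iota^2\|\one_{U_\iota}\nabla\Phi\|_{\rm HS}^2\le C\ell^d.$$
For independent uniform signs, this and \eqref{e:bessel} yield
$$\Ee\big(\|\Phi T_{h^Q}\Phi\|_{\rm HS}^2+\|\Phi Z_Q\Phi\|_{\rm HS}^2\big)\le\sum_{\iota\in Q}\|\Phi T_\iota\Phi\|_{\rm HS}^2+2\sum_{\iota,\iota'\in Q}\|\Phi T_\iota WT_{\iota'}\Phi\|_{\rm HS}^2\le C\varrho^{2\beta}\ell^d.$$
In each $Q$, fix signs that achieve this bound. By Lemma \ref{l:smooth}(i), the forms $\Phi T_{h^Q}\Phi$ and $\Phi Z_Q\Phi$ depend only on gradients in $2Q$. Cutting off as in \eqref{e:cut}, we see that they are carried by $5Q$ with bound $C\varrho^\beta\ell^{d/2}$. Summing over $Q$,
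\begin{equation}\label{e:signs}
\|\Phi T_h\Phi\|+\Big\|\Phi\sum_QZ_Q\Phi\Big\|\le C\varrho^\beta\ell^{d/2}.
\end{equation}

(3) Put $Z'=\sum_{Q\ne Q'}T_{h^Q}WT_{h^{Q'}}$. Then
$$T_h^2-\sum_\iota T_\iota^2=T_h\Phi^2T_h-\sum_\iota T_\iota\Phi^2T_\iota+\sum_QZ_Q+Z'.$$
The first three operators on the right have norm at most $C$. They are controlled in $\|\cdot\|_R$ by \eqref{e:smooth}, \eqref{e:bessel} and \eqref{e:signs}.

The function $T_fu$ is $L$-harmonic off the support of $f$. So Lemma \ref{l:smooth}(i) shows that $T_fWT_{f'}=0$ when the supports of $f$ and $f'$ are more than $1$ apart. Consequently only neighboring cubes contribute to $Z'$, and in $Z'$ we may replace each $h^Q$ by $h^Q\one_E$, where $E$ is the $3$-neighborhood of the faces of $\Q_\ell$. Thus $Z'$ is carried by $E$ with bound $C$, and $\|\Phi_\ell Z'\Phi_\ell\|\le C\ell^{-2\beta}$ by Lemma \ref{l:smooth}(ii). Altogether, in the rescaled units,
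$$\|T_h\|_R+\Big\|T_h^2-\sum_\iota T_\iota^2\Big\|_R\le C\big(\varrho^\beta\ell^{d/2}+\ell^{-2\beta}+\ell/R\big).$$
Choose $\ell$, $1/\varrho$ and $R$, in this order, as large powers of $1/\tau$. The right side is then at most $\tau/2$. Undoing the rescaling and using \eqref{e:sumsq} completes the proof.
\end{proof}

To return to the distance $\dd_R$ we use the dual forms $A^\#(f)=\sup_v\{2\langle f,v\rangle-\|A^{1/2}v\|_2^2\}$. By \eqref{e:yos}, $A_{[R]}^\#(f)=A^\#(f)+R^2\|f\|_2^2$. Two forms agree up to a factor $e^{\pm\eps}$ if and only if their duals do. If $A_{[R]}$ is comparable to $L_{[R]}$, then its dual is finite exactly at the functions $f=L_{[R]}^{1/2}\phi$ with $\phi\in L^2$. For such an $f$ with $\|\phi\|_2=1$, define $u\in\Hh$ by $L^{1/2}u=\Psi_R\phi$. Then $\langle f,v\rangle=(u,v)$ for $v\in H^1$, and $|(Bu,u)|\le\|B\|_R$ for every $B$. Therefore
\begin{equation}\label{e:dual}
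L_{[R]}^\#(f)=1,\qquad(L_{(1+m)\sigma})_{[R]}^\#(f)=1+\big(((1+T_m)^{-1}-1)u,u\big).
\end{equation}

\begin{proof}[Proof of Proposition $\ref{p:newton}$]
Rescale by $r$, so that $H^{(r)}$ becomes an operator $A\in{\cal J}(1)$. By hypothesis, $V=A_{[1]}-L_{[1]}$ equals $L_{[1]}^{1/2}UL_{[1]}^{1/2}$ for an operator $U$ on $L^2$ with $\|U\|\le2\eps$.

Let $R\ge1/\eps$, and let $f,\phi,u$ be as above. Then $f=L_{[1]}^{1/2}\psi$ with $\psi=\Psi_1^{-1}\Psi_R\phi$. The spectral theorem gives $\|\psi\|_2\le1$ and $\|\psi-\Psi_1\Psi_R\phi\|_2\le1/R$. Since $\Psi_1\Psi_R\phi=L_{[1]}^{1/2}u$, we obtain
\begin{equation}\label{e:dualA}
A_{[R]}^\#(f)-1=A_{[1]}^\#(f)-L_{[1]}^\#(f)=\big\langle((1+U)^{-1}-1)\psi,\psi\big\rangle=-V(u,u)+O(\eps^2).
\end{equation}
Here $V(u,u)$ is the form of $V$, extended to $\Hh$ by continuity.

By Lemma \ref{l:local}, $V(u,u)=\delta D(u,u)+O(\eps^2)$, where $D\in\D(\ell,1)$, $\ell\le C\log(1/\eps)$ and $\delta=C\eps\ell^{2d+2}$. Take $g$, $h$ and $R$ from Proposition \ref{p:key} with $\tau=\eps$. Put $m=\sqrt\delta\,h+\delta g$ and $\sigma'=(1+m)\sigma$. In operator norm,
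$$(1+T_m)^{-1}-1=-\sqrt\delta\,T_h-\delta(T_g-T_h^2)+O(\delta^{3/2}).$$
So \eqref{e:dual} gives $(L_{\sigma'})_{[R]}^\#(f)=1-\delta D(u,u)+O(\delta^{3/2})$. Comparing with \eqref{e:dualA}, we get $\dd_R(A,L_{\sigma'})\le C\delta^{3/2}\le\eps^{4/3}$.
\end{proof}

The same formalism shows that a change of $\sigma$ in a small ball has little effect on large scales.

\begin{lem}\label{l:ball}
If $\sigma,\sigma'\in\Sc(\Lambda)$ agree outside a ball of radius $\rho\le cR$, then $\dd_R(L_\sigma,L_{\sigma'})\le C(\rho/R)^c$.
\end{lem}
\begin{proof}
Let $m=\sigma'/\sigma-1$. The operator $B=(1+T_m)^{-1}-1=-T_m+T_m(1+T_m)^{-1}T_m$ is carried by the ball with bound $C$. Lemma \ref{l:smooth}(ii) and \eqref{e:smooth}, with $r=\sqrt{\rho R}$, give $\|B\|_R\le C(\rho/R)^c$. Now use \eqref{e:dual}.
\end{proof}

\subsection{From generators to heat kernels}

Write $p_t^x=p(t,x,\cdot)$ and $p_t^{\sigma,x}=p^\sigma(t,x,\cdot)$. The squared Hellinger distance between them is
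$$\Hel_\sigma(t,x)=\frac12\int\Big(\sqrt{p_t^x}-\sqrt{p_t^{\sigma,x}}\Big)^2\d y.$$

\begin{thm}\label{t:heat}
There are positive constants $b$ and $c_*$, depending only on $d,\alpha,\kappa,\Lambda$, with the following property. Let $\sigma\in\Sc(\Lambda)$, $R\ge1$ and $\dd_R(H,L_\sigma)+\theta(R)\le\eps\le c$. Then for $t\ge R^2\eps^{-C}$ and $x\notin\N$,
\begin{gather}
\|p_t^x-p_t^{\sigma,x}\|_1+t^{d/2}\|p_t^x-p_t^{\sigma,x}\|_\infty\le\eps\log^C(1/\eps),\label{e:tv}\\
\Hel_\sigma(t,x)\le\eps^{1+c_*}+t\,\nu\big(b\sqrt{t\log(1/\eps)}\big).\label{e:hel}
\end{gather}
\end{thm}
\begin{proof}
Put $\lambda=\lceil\log(1/\eps)\rceil$ and $\Delta(t)=\sup_{x\notin\N}\|p_t^x-p_t^{\sigma,x}\|_1$.

(1) For $s\ge R^2$, the operators $(1+sH)^{-1}$ and $(1+sL_\sigma)^{-1}$ differ by at most $2\eps$ in norm. The function $y\mapsto e^{1-1/y}$ on $[0,1]$ extends to an element of $C_c^\infty(\R)$, which is operator Lipschitz by Fourier inversion. Hence $\|P_s-P_s^\sigma\|_{2\to2}\le C\eps$. By Lemma \ref{l:exit} with $K=\sqrt s$ and Theorem \ref{t:diff}(i), both $p_s^x$ and $p_s^{\sigma,x}$ have mass at most $C\eps$ outside $B(x,\lambda\sqrt s)$.

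Let $t=\lambda^3s$, and write
\begin{equation}\label{e:split}
p_t^x-p_t^{\sigma,x}=P^\sigma_{t-s}(p_s^x-p_s^{\sigma,x})+(P_{t-s}-P^\sigma_{t-s})p_s^x.
\end{equation}
The function $p_s^x-p_s^{\sigma,x}$ has integral zero. So Theorem \ref{t:diff}(i) bounds the $L^1$ norm of the first term by $C\lambda^{-\beta/2}\Delta(s)+C\eps$. The second term has $L^2$ norm at most $C\eps s^{-d/4}$, and thus $L^1$ norm at most $\eps\lambda^C$ on $B(x,\lambda\sqrt t)$. Outside that ball, the left side of \eqref{e:split} has mass at most $C\eps$. Therefore
$$\Delta(\lambda^3s)\le\lambda^{-\beta/4}\Delta(s)+\eps\lambda^C,\qquad s\ge R^2.$$
Iteration gives $\Delta(t)\le2(\lambda^3R^2/t)^{\beta/12}+2\eps\lambda^C$. Taking $s=t/2$ in \eqref{e:split} gives $\|p_t^x-p_t^{\sigma,x}\|_\infty\le Ct^{-d/2}\Delta(t/2)$. This proves \eqref{e:tv}.

(2) Put $K=b\sqrt{t\lambda}$. Choose $b$ so small that $p_t^{\sigma,x}\ge\eps^{1/2}t^{-d/2}$ on $B=B(x,5K)$. By \eqref{e:tv}, the contribution of $B$ to $\Hel_\sigma(t,x)$ is at most
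$$\int_B(p_t^x-p_t^{\sigma,x})^2/p_t^{\sigma,x}\,\d y\le\eps^{3/2}\lambda^C.$$
For the complement, let $n=\lambda^2$ and $\tau=t/n$. After enlarging $C$ in the hypothesis on $t$, we have $\Delta(\tau)\le\eps\lambda^C$. Consider the identity of kernels
$$P_t-P_t^\sigma=\sum_{i=0}^{n-1}P_{i\tau}\,(P_\tau-P_\tau^\sigma)\,P^\sigma_{t-(i+1)\tau}.$$
To leave $B$, one of the three factors must produce a displacement larger than $K$, $3K$ or $K$, respectively.

By Lemma \ref{l:exit} with truncation at $\sqrt\tau$, each outer factor gives mass at most $Ce^{-cb^2\lambda}+2n\eps\le\eps^c$ to displacements larger than $K$. Next, suppose that $X$ moves more than $3K$ in time $\tau$. Then it makes a jump longer than $K$, or it makes two jumps longer than $\sqrt\tau$, or one of at most two stretches without such jumps moves more than $K=b\lambda^{3/2}\sqrt\tau$. So $|P_\tau-P_\tau^\sigma|$ gives mass at most $2\tau\nu(K)+C\eps^2$ to displacements larger than $3K$. Hence
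$$\int_{B^c}|p_t^x-p_t^{\sigma,x}|\,\d y\le n\big(2\eps^c\Delta(\tau)+2\tau\nu(K)+C\eps^2\big),$$
and \eqref{e:hel} follows.
\end{proof}

From now on $\Lambda$ is the constant of Theorem \ref{t:gen}.

\begin{cor}\label{c:llt}
There is $\sigma\in\Sc(\Lambda)$ such that, as $t\to\infty$,
$$\sup_{x\notin\N}\big(\|p_t^x-p_t^{\sigma,x}\|_1+t^{d/2}\|p_t^x-p_t^{\sigma,x}\|_\infty\big)\to0.$$
\end{cor}
\begin{proof}
Let $\sigma$ be the uniform limit of the $\sigma_k$ in Theorem \ref{t:gen}. By \eqref{e:dist}, $\dd_R(H,L_\sigma)\to0$ as $R\to\infty$. Now apply \eqref{e:tv}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{The second moment case}

Assume \eqref{e:m2}, and let $Y=Y^\sigma$ with $\sigma$ from Corollary \ref{c:llt}. We first couple the processes on one time block. Given a large parameter $S_0\ge1$, put, for large integers $j$,
$$t=2^j,\qquad N=2\log j,\qquad n=\lfloor N/S_0\rfloor,\qquad S=N/n\in[S_0,2S_0],\qquad\tau=t/n.$$
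A quantity is called \emph{negligible} if it is bounded by the $j$-th term of a convergent series. The series may depend on $J$ and on fixed parameters, but not on starting points or on the set $F$ below. For example, $e^{-N}$ is negligible.

Fix an integer $\rho\ge1$. A \emph{path} is a sequence $\gamma=(\gamma_0,\dots,\gamma_{\rho n})$ in $\R^d$. We identify it with the piecewise linear function on $[0,\rho]$ given by $\gamma(i/n)=\gamma_i$. Its \emph{speeds} are $v_i=n|\gamma_i-\gamma_{i-1}|$.

Let $\xi$ and $\xi'$ denote the chains $(X_{i\tau}/\sqrt{tN})_i$ and $(Y_{i\tau}/\sqrt{tN})_i$, in either order. Let $\pi$ and $\pi'$ be their transition densities with respect to $\varrho^{-d}\,\d z$, where $\varrho=(nN)^{-1/2}$. Fix $A\ge1$ and write $v=n|y-z|$. By Theorem \ref{t:diff}(i), Lemma \ref{l:exit} and Corollary \ref{c:llt}, for large $j$ we have $\pi\le C$, and
\begin{equation}\label{e:pi}
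\pi(y,z)\le2\pi'(y,z),\qquad ce^{-CSv^2}\le\pi(y,z)\le Ce^{-cSv^2}\qquad\text{if }v\le A+2.
\end{equation}
The constants here do not depend on $A$ or $S_0$. Let $\bar v_i\ge v_i$ be $n/\sqrt{tN}$ times the maximal displacement of the underlying process during $[(i-1)\tau,i\tau]$.

\begin{lem}\label{l:good}
There is a constant $C_0$ with the following property. For any $\rho$, any $\delta>0$ and any $S_0\ge C\rho$, there is $A\ge1$ such that, for both processes and outside an event of negligible probability,
\begin{equation}\label{e:good}
\frac1n\sum_{i\le\rho n}\bar v_i\one_{\{\bar v_i>A\}}\le\delta,\qquad\frac1n\sum_{i\le\rho n}v_i^2\one_{\{v_i\le A\}}\le C_0.
\end{equation}
\end{lem}
\begin{proof}
Call a jump \emph{large} if it is longer than $\sqrt\tau$. Write $\bar v_i=v_i'+v_i''$, where $v_i''=\bar v_i$ if the $i$-th time interval contains a large jump and $v_i''=0$ otherwise. Note that $n/\sqrt{tN}\le1/\sqrt\tau$. All expectations below are conditional on the past at time $(i-1)\tau$.

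Let $\lambda=2(\rho+2S_0)/\delta$. By Lemma \ref{l:exit} and Theorem \ref{t:diff}(i), we can choose $A$ with $\Ee\exp(\lambda v_i'\one_{\{v_i'>A\}})\le2$. Then $\sum_iv_i'\one_{\{v_i'>A\}}$ exceeds $\delta n/2$ with probability at most $2^{\rho n}e^{-\lambda\delta n/2}\le e^{-N}$.

To bound $v_i''$, split the interval at the large jumps. The L\'evy system formula, the strong Markov property and Lemma \ref{l:exit} show that the stretches before, between and after these jumps contribute at most $C\tau\nu(\sqrt\tau)$ to $\Ee v_i''$. Adding the lengths of the jumps, we get
$$\Ee v_i''\le C\tau\nu(\sqrt\tau)+C\sqrt\tau\int_{\sqrt\tau}^\infty\nu(r)\,\d r\le C\sqrt\tau\int_{\sqrt\tau/2}^\infty\nu(r)\,\d r.$$
Since $\tau$ grows geometrically in $j$, Fubini's theorem and \eqref{e:m2} show that the right side is negligible. By Markov's inequality, so is the probability that $\sum_iv_i''>\delta n/2$.

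Finally, \eqref{e:pi} gives $\Ee\exp(c'Sv_i^2\one_{\{v_i\le A\}})\le C$ for a constant $c'>0$. With $C_0=2/c'$, the second inequality in \eqref{e:good} fails with probability at most $C^{\rho n}e^{-2N}\le e^{-N}$.
\end{proof}

For $\eta\in(0,1)$ put $w(s)=\eta(1+s)^{1/3}$. We use the norm $\|\gamma\|=\max_i|\gamma_i|/w(i/n)$ on paths. The \emph{tube around $x$} is the set $\{\gamma:\|\gamma-x\|\le1\}$. The next lemma is the heart of the proof.

\begin{lem}\label{l:slow}
There are constants $c_1\in(0,1)$ and $C_1$ such that, for any $\eta$ and $\rho$, the following holds when $S_0$ is large enough. Let $\xi$ and $\xi'$ start at $x$ and $x'$, where $|x-x'|\le c_1\eta^3$. If a Borel set $F$ of paths is disjoint from the tube around $x$, then
$$\Pp(\xi\in F)\le\Pp(\xi'\in F^{C_1})+\text{\rm a negligible term}.$$
\end{lem}
\begin{proof}
We shall choose $\delta\le\eta^2/2$ depending on $\eta$ and $\rho$, then $S_0$, and then $A$ from Lemma \ref{l:good}. By that lemma, we may assume that every $\gamma\in F$ starts at $x$ and satisfies \eqref{e:good} with $v_i$ in place of $\bar v_i$. In particular,
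\begin{equation}\label{e:mod}
|\gamma(s)-\gamma(s')|\le\sqrt{C_0|s-s'|}+\delta.
\end{equation}

(1) \emph{Slowing a path down.} Let $\gamma\in F$, and let $r$ be the first multiple of $1/n$ with $|\gamma(r)-x|>w(r)$. Then $n^{-1}\sum_{i\le nr}v_i\one_{\{v_i\le A\}}\ge w(r)/2$. By the Cauchy--Schwarz inequality, $w(r)^2\le4C_0r$. Hence
$$m:=\lceil nw(r)^2/(4C_0)\rceil\le nr.$$
Take the $m$ indices $i\le nr$ at which $v_i\one_{\{v_i\le A\}}$ is largest, and let $I$ consist of those among them with $v_i\le A$. Then
\begin{equation}\label{e:gain}
\frac1n\sum_{i\in I}v_i^2\ge\frac mn\Big(\frac{w(r)}{2r}\Big)^2\ge c\eta^4(1+r)^{-2/3}.
\end{equation}
Let $l_*$ be a large integer constant. Put $l_i=l_*$ for $i\in I$, put $l_i=\lceil v_i\rceil$ if $v_i>A$, and put $l_i=1$ otherwise. We call $(m,l_1,\dots,l_{\rho n})$ the \emph{pattern} of $\gamma$. Its entries sum to at most $C\rho n$, so there are at most $2^{C\rho n}$ patterns.

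Let $\hat\gamma$ be the sequence that goes from $x'$ to $x$ in $m$ equal steps, and then from each $\gamma_{i-1}$ to $\gamma_i$ in $l_i$ equal steps. Let $\Omega(\gamma)$ be the set of sequences $\gamma'$ of the same length such that $\gamma'_0=x'$, $\gamma'_{m+l_1+\dots+l_i}=\gamma_i$ for $i\ge1$, and $|\gamma'_k-\hat\gamma_k|\le\varrho$ at all other indices $k$. We call these other indices \emph{free}.

(2) \emph{The new paths are close to $\gamma$.} Let $\gamma'\in\Omega(\gamma)$ and let $s\le\rho$ be a multiple of $1/n$. For large $j$, the point $\gamma'(s)$ is within $2\eta$ of $\gamma(s')$ for some $s'\in[0,s]$ with
$$s-s'\le l_*m/n+2\delta\le Cw(r)^2.$$
If $s<r$, both $\gamma(s)$ and $\gamma(s')$ are within $w(s)$ of $x$. If $s\ge r$, then \eqref{e:mod} gives $|\gamma(s)-\gamma(s')|\le Cw(r)\le Cw(s)$. So the restriction of $\gamma'$ to $[0,\rho]$ lies in $F^{C_1}$ for a constant $C_1$.

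(3) \emph{The new paths are more likely than $\gamma$.} Let ${\bf p}(\gamma)=\prod_i\pi(\gamma_{i-1},\gamma_i)$. Let ${\bf p}'(\gamma)$ be the integral of $\prod_k\pi'(\gamma'_{k-1},\gamma'_k)$ over the free coordinates of $\gamma'\in\Omega(\gamma)$. Each free coordinate ranges over a ball of constant measure.

If $c_1$ is small, all speeds of $\hat\gamma$ are at most $A$. Those of $\gamma'$ exceed them by at most $2/\sqrt S$. So by \eqref{e:pi}, a step of $\hat\gamma$ with speed $u$ contributes at least $ce^{-CSu^2}$ to ${\bf p}'(\gamma)$. We now list the contributions to the ratio ${\bf p}(\gamma)/{\bf p}'(\gamma)$, up to a factor $C$ for each step of $\hat\gamma$.
\begin{itemize}
\item The first $m$ steps contribute at most
$$\exp(CN|x-x'|^2n/m)\le\exp\big(Cc_1^2N\eta^4(1+r)^{-2/3}\big).$$
\item The indices with $v_i>A$ give rise to at most $2\delta n$ steps of speed at most $1$. Since $\pi\le C$, they contribute at most $e^{C\delta N}$.
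\item An index $i\in I$ contributes at most $\exp(-cSv_i^2+CSv_i^2/l_*)$. We fix $l_*$ so that this is at most $\exp(-cSv_i^2/2)$.
\item An index $i\ge2$ with $l_i=1$ contributes at most $2$, because $\gamma'$ makes exactly the same step as $\gamma$. If $l_1=1$, the first index contributes at most a constant $C(A,S_0)$.
\end{itemize}
Use \eqref{e:gain}, and choose first $c_1$ and then $\delta$ small. We obtain
$${\bf p}(\gamma)\le C(A,S_0)\,C^{\rho n}\exp\big(-cN\eta^4(1+\rho)^{-2/3}\big)\,{\bf p}'(\gamma).$$
For distinct paths with one pattern, the sets $\Omega(\gamma)$ are disjoint. Hence, by (2), the integral of ${\bf p}'$ over the paths of $F$ with a given pattern is at most $\Pp(\xi'\in F^{C_1})$. Now sum over the patterns and recall that $n\le N/S_0$. If $S_0$ is large, the total factor tends to $0$ as $j\to\infty$, and the lemma follows.
\end{proof}

\begin{prop}\label{p:block}
There is a constant $C_2$ such that, for any $\eta$ and $\rho$, the following holds. Let $X$ and $Y$ start at points at distance at most $c_1\eta^3\sqrt{tN}$. Then they can be coupled, measurably in the starting points, so that outside an event of negligible probability
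\begin{equation}\label{e:block}
|X_{st}-Y_{st}|\le C_2\,\eta(1+s)^{1/3}\sqrt{tN}\qquad\text{for all }0\le s\le\rho.
\end{equation}
\end{prop}
\begin{proof}
Let $x$ and $x'$ be the starting points of $\xi$ and $\xi'$. We claim that $\Pp(\xi\in F)\le\Pp(\xi'\in F^{C_1+3})$ up to a negligible term, for every Borel set $F$.

If $F$ misses the tube around $x$, this is Lemma \ref{l:slow}. Otherwise $F^{C_1+3}$ contains the tube around $x'$. Its complement $G$ then misses that tube, and $G^{C_1}$ is disjoint from $F$. Lemma \ref{l:slow}, with the two chains exchanged, gives $\Pp(\xi'\in G)\le1-\Pp(\xi\in F)$ up to a negligible term. This proves the claim.

By Theorem \ref{t:coup}(i), the optimal transport cost between the two laws for the function $1\wedge(\|\gamma-\gamma'\|-C_1-3)^+$ is negligible. Optimal couplings can be chosen measurably in the marginals \cite[Corollary 5.22]{Vi}. Under such a coupling, $\|\xi-\xi'\|\le C_1+4$ outside an event of negligible probability. Fill in both processes using their conditional laws given the chains. On \eqref{e:good}, the rescaled displacement within each step is at most $A/n+\delta$, which is less than $\eta$ for large $j$.
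\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}(1)$]
Let $\eta_i=2^{-i}$. Choose $\rho_i$ so that $1+\rho_i$ is a power of $2$ and
\begin{equation}\label{e:contract}
C_2\eta_i(1+\rho_i)^{-1/6}\le c_1\eta_{i+1}^3.
\end{equation}
A \emph{block of type $i$} is an interval $[t,(1+\rho_i)t]$ with $t=2^j$. Cover a half-line by consecutive blocks: first finitely many of type $1$, then finitely many of type $2$, and so on. Start type $i$ so late that two conditions hold. First, the exceptional probabilities of Proposition \ref{p:block} for $(\eta_i,\rho_i)$ sum to at most $2^{-i}$ from that time on. Second, at that time each process is farther than $c_1\eta_i^3\sqrt{tN}/2$ from $x$ with probability at most $2^{-i}$. The latter is possible by Corollary \ref{c:llt}, since $N\to\infty$.

Call a block of type $i$ \emph{ready} if $|X_t-Y_t|\le c_1\eta_i^3\sqrt{tN}$ at its left endpoint. On a ready block we use the coupling of Proposition \ref{p:block}. At all other times we run the processes independently. Both processes then have the correct law.

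By the Borel--Cantelli lemma, a.s.\ \eqref{e:block} holds on all but finitely many ready blocks, and the first block of type $i$ is ready for all large $i$. By \eqref{e:contract}, a block on which \eqref{e:block} holds is followed by a ready block. So a.s.\ \eqref{e:block} holds on every block from some point on. For $u$ in such a block of type $i$, it gives $|X_u-Y_u|\le C\eta_i\sqrt{u\log\log u}$. Since $\eta_i\to0$, the proof is complete.
\end{proof}

\subsection{Higher moments}

We need a form of the Hellinger criterion of Kakutani and of Kabanov, Liptser and Shiryaev \cite{KLS}. Its proof is short, so we include it.

\begin{lem}\label{l:kak}
Let ${\bf P}$ and ${\bf Q}$ be the laws of two Markov chains $(\xi_n)$ with the same initial distribution and with transition densities $f_n$ and $g_n$. Put $h_n(y)=1-\int\sqrt{f_n(y,z)g_n(y,z)}\,\d z$. Then for every $\delta>0$,
$$\sup_F|{\bf P}(F)-{\bf Q}(F)|\le{\bf Q}\Big(\sum_nh_n(\xi_n)>\delta\Big)+4\sqrt\delta.$$
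\end{lem}
\begin{proof}
Let $U=\inf\{n:\sum_{i\le n}h_i(\xi_i)>\delta\}$. Let ${\bf P}'$ be the law that uses $f_n$ for $n<U$ and $g_n$ for $n\ge U$. Put $Z_n=\prod_{i<n\wedge U}(f_i/g_i)^{1/2}(\xi_i,\xi_{i+1})$. Under ${\bf Q}$ the sequence $Z_n^2$ is a supermartingale, so $\Ee\sup_nZ_n\le2$. Thus
$$\Ee Z_n=1-\Ee\sum_{i<n\wedge U}Z_ih_i(\xi_i)\ge1-2\delta.$$
The left side is the Hellinger affinity of ${\bf P}'$ and ${\bf Q}$ up to time $n$. Hence $\sup_F|{\bf P}'(F)-{\bf Q}(F)|\le2\sqrt\delta$. Finally, ${\bf P}$ and ${\bf P}'$ agree on $\{U=\infty\}$, and ${\bf P}'(U<\infty)\le{\bf Q}(U<\infty)+2\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}(2)$]
With $c_*$ from Theorem \ref{t:heat}, fix $\gamma\in(0,1/10)$ so small that
\begin{equation}\label{e:gamma}
(1-6\gamma)(1+c_*)\ge1+\gamma,\qquad(\tfrac12-4\gamma)(1+c_*)\ge\tfrac12+\gamma.
\end{equation}
Put $\eta=q-2$. We shall require $\eta$ to be small in terms of $d$, $\alpha$ and $\kappa$ only, and this defines $q_0$. In this proof multiplicative constants may depend on $J$ and $q$.

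(1) \emph{The diffusion.} By \eqref{e:mq}, $\theta(r)\le Cr^{-\eta}$. So we may apply Theorem \ref{t:gen} with $K_k=C\ell_k$, where $\ell_k=\eps_k^{-1/\eta}$. Then $\ell_{k+1}=\ell_k^{1+\gamma}$ and $R_k=C\ell_k^{1+C_\gamma\eta}$. Put $\rho_0=0$ and $\rho_k=\ell_{k+3}^{q/2}$ for $k\ge1$. Define
$$\sigma=\sigma_k\quad\text{on }E_k=\{y:\rho_k\le|y|<\rho_{k+1}\},\qquad Y=Y^\sigma.$$

(2) \emph{The time grid.} By \eqref{e:mq}, $\sum_j2^j\nu(\omega2^{j/q})<\infty$ for every $\omega>0$. So there is a sequence $\omega_j\to0$ with $\omega_j\ge1/j$ and $\sum_j2^j\nu(\omega_j^22^{j/q})<\infty$. For large $t=2^j$, divide $[t,2t]$ into equal steps of a length $\tau$ comparable to $\omega_j^2t^{2/q}/\log t$. Let $t_1<t_2<\cdots$ be all the grid points, and put
$$K=\omega_j^2t^{1/q},\qquad\Theta=t^{-\eta/q}.$$
Then
\begin{equation}\label{e:grid}
t/\tau=\Theta^{-1-o(1)},\qquad K=o\big(\sqrt{\tau\log t}\big),\qquad\sqrt{\tau\log t}=o(t^{1/q}),\qquad\sum_jt\nu(K)<\infty.
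\end{equation}

(3) \emph{Distances between generators.} Given $t$, choose $k$ with $\rho_k\le\sqrt t<\rho_{k+1}$, that is, $\ell_{k+3}\le t^{1/q}<\ell_{k+4}$. Then $\eps_{k-1}\le\Theta^{1-5\gamma}$. Put $R=t^{(1-\gamma/4)/q}$, so that $\theta(R)\le C\Theta^{1-\gamma/4}$. If $\eta$ is small and $t$ is large, then
$$R\ge R_{k+1},\qquad R\ge t^{\gamma/5}\rho_{k-1},\qquad\tau\ge R^2\Theta^{-C},$$
where $C$ is the exponent in the hypothesis of Theorem \ref{t:heat}. In particular,
\begin{equation}\label{e:fine}
\dd_R(H,L_{\sigma_i})+\theta(R)\le\Theta^{1-6\gamma},\qquad i=k-1,\,k,\,k+1.
\end{equation}
Let $\sigma'$ equal $\sigma_{k-1}$ on $B(0,\rho_{k-1})$ and $\sigma$ elsewhere. Theorem \ref{t:gen} gives $\|\log(\sigma'/\sigma_{k-1})\|_\infty\le2\Theta^{1/2-3\gamma}$. Lemma \ref{l:ball} gives $\dd_R(L_\sigma,L_{\sigma'})\le Ct^{-c\gamma}$, which is at most $\Theta$ if $\eta$ is small. Therefore
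\begin{equation}\label{e:crude}
\dd_R(H,L_\sigma)+\theta(R)\le\Theta^{1/2-4\gamma}.
\end{equation}

(4) \emph{Hellinger distances.} By \eqref{e:hel}, \eqref{e:gamma}, \eqref{e:grid} and \eqref{e:crude},
$$\Hel_\sigma(\tau,y)\le\Theta^{1/2+\gamma}+\tau\nu(K)\qquad\text{for all }y\notin\N.$$
Call $y$ \emph{interior} if $B(y,t^{1/q})\subset E_i$ for some $i\in\{k-1,k,k+1\}$. Started at such a point, $Y$ and $Y^{\sigma_i}$ have the same law until they leave this ball. By \eqref{e:grid}, they leave it before time $\tau$ with probability $O(t^{-2})$. So \eqref{e:fine} and the triangle inequality for the Hellinger distance give
$$\Hel_\sigma(\tau,y)\le C\Theta^{1+\gamma}+2\tau\nu(K)\qquad\text{for interior }y\notin\N.$$
A point that is not interior lies within $t^{1/q}$ of one of the spheres of radii $\rho_k$ and $\rho_{k+1}$, or in $B(0,2t^{1/q})$, or outside $B(0,t^{(1+\gamma)/2}/2)$. By the Gaussian upper bound, for $s\in[t,2t]$ the point $Y_s$ fails to be interior with probability at most $Ct^{1/q-1/2}=C\Theta^{1/2}$. Hence
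$$\Ee^x\sum_{t\le t_n<2t}\Hel_\sigma(t_{n+1}-t_n,Y_{t_n})\le C(t/\tau)\Theta^{1+\gamma}+Ct\nu(K).$$
By \eqref{e:grid} the right side is summable in $j$. So $\sum_n\Hel_\sigma(t_{n+1}-t_n,Y_{t_n})<\infty$ a.s.

(5) \emph{The coupling.} By \eqref{e:tv} and \eqref{e:crude}, $\|p_s^x-p_s^{\sigma,x}\|_1\to0$ as $s\to\infty$. Together with (4) and Lemma \ref{l:kak}, this shows that the total variation distance between the laws of $(X_{t_i})_{i\ge n}$ and $(Y_{t_i})_{i\ge n}$ tends to $0$. By Theorem \ref{t:coup}(ii), the two sequences can be coupled so that a.s.
$$X_{t_n}=Y_{t_n}\qquad\text{for all large }n.$$
We fill in the processes using their conditional laws given these sequences.

It remains to bound the displacement within a step. Put $K'=\sqrt\tau/\log t$, so that $\tau\nu(K')\le\Theta^{1-o(1)}$. The probability that $X$ makes a jump longer than $K$ during $[t,2t]$ is at most $2t\nu(K)$. The probability that some step in $[t,2t]$ contains two jumps longer than $K'$ is at most $(t/\tau)(2\tau\nu(K'))^2\le\Theta^{1-o(1)}$. Outside these events, each step consists of at most two stretches without jumps longer than $K'$, separated by a jump of length at most $K$.

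By Lemma \ref{l:exit} and Theorem \ref{t:diff}(i), with probability $1-O(1/t)$ all these stretches, and all steps of $Y$ in $[t,2t]$, have displacement at most $C\sqrt{\tau\log t}$. All the exceptional probabilities are summable in $j$. By the Borel--Cantelli lemma and \eqref{e:grid}, a.s.\ for all large $j$,
$$\sup_{t\le s\le2t}|X_s-Y_s|\le K+C\sqrt{\tau\log t}=o(t^{1/q}).\qedhere$$
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BKKL} J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates for symmetric jump processes with mixed polynomial growths, {\it Ann. Probab.} {\bf47} (2019).
\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, Non-local Dirichlet forms and symmetric jump processes, {\it Trans. Amer. Math. Soc.} {\bf361} (2009).
\bibitem{BGK} M. T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time, {\it J. Reine Angew. Math.} {\bf626} (2009).
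\bibitem{BK00} R. F. Bass and T. Kumagai, Laws of the iterated logarithm for some symmetric diffusion processes, {\it Osaka J. Math.} {\bf37} (2000).
\bibitem{BK08} R. F. Bass and T. Kumagai, Symmetric Markov chains on $\Z^d$ with unbounded range, {\it Trans. Amer. Math. Soc.} {\bf360} (2008).
\bibitem{BKU} R. F. Bass, T. Kumagai and T. Uemura, Convergence of symmetric Markov chains on $\Z^d$, {\it Probab. Theory Related Fields} {\bf148} (2010).
\bibitem{BCKW} M. Biskup, X. Chen, T. Kumagai and J. Wang, Quenched invariance principle for a class of random conductance models with long-range jumps, {\it Probab. Theory Related Fields} {\bf180} (2021).
\bibitem{CKS} E. A. Carlen, S. Kusuoka and D. W. Stroock, Upper bounds for symmetric Markov transition functions, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf23} (1987).
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, {\it J. Differential Geom.} {\bf17} (1982).
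\bibitem{CCKW} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, High-order convergence rates of periodic homogenization for symmetric L\'evy type operators, arXiv:2606.29131.
\bibitem{Ei89} U. Einmahl, Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case, {\it J. Multivariate Anal.} {\bf28} (1989).
\bibitem{GP} D. Gallistl and D. Peterseim, Computation of quasi-local effective diffusion tensors and connections to the mathematical theory of homogenization, {\it Multiscale Model. Simul.} {\bf15} (2017).
\bibitem{Go79} S. Goldstein, Maximal coupling, {\it Z. Wahrsch. Verw. Gebiete} {\bf46} (1979).
\bibitem{Ha96} P. Haj{\l}asz, Sobolev spaces on an arbitrary metric space, {\it Potential Anal.} {\bf5} (1996).
\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, {\it Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{KLS} Yu. M. Kabanov, R. Sh. Liptser and A. N. Shiryaev, On the variation distance for probability measures defined on a filtered space, {\it Probab. Theory Related Fields} {\bf71} (1986).
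\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. II, {\it Z. Wahrsch. Verw. Gebiete} {\bf34} (1976).
\bibitem{Ma76} P. Major, The approximation of partial sums of independent RV's, {\it Z. Wahrsch. Verw. Gebiete} {\bf35} (1976).
\bibitem{MS} A. Marino and S. Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$, {\it Ann. Scuola Norm. Sup. Pisa} {\bf23} (1969).
\bibitem{MU11} J. Masamune and T. Uemura, Conservation property of symmetric jump processes, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf47} (2011).
\bibitem{Me63} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, {\it Ann. Scuola Norm. Sup. Pisa} {\bf17} (1963).
\bibitem{Na54} J. Nash, $C^1$ isometric imbeddings, {\it Ann. of Math.} {\bf60} (1954).
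\bibitem{PZ} A. Piatnitski and E. Zhizhina, Periodic homogenization of nonlocal operators with a convolution-type kernel, {\it SIAM J. Math. Anal.} {\bf49} (2017).
\bibitem{SW} Y. Shiozawa and J. Wang, Upper rate functions of Brownian motion type for symmetric jump processes, arXiv preprint, July 2017.
\bibitem{Si04} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, {\it Math. Z.} {\bf247} (2004).
\bibitem{St64} V. Strassen, An invariance principle for the law of the iterated logarithm, {\it Z. Wahrsch. Verw. Gebiete} {\bf3} (1964).
\bibitem{St65} V. Strassen, The existence of probability measures with given marginals, {\it Ann. Math. Statist.} {\bf36} (1965).
\bibitem{St66} V. Strassen, A converse to the law of the iterated logarithm, {\it Z. Wahrsch. Verw. Gebiete} {\bf4} (1966).
\bibitem{Str88} D. W. Stroock, Diffusion semigroups corresponding to uniformly elliptic divergence form operators, {\it S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321, Springer, 1988.
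\bibitem{SZ} D. W. Stroock and W. Zheng, Markov chain approximations to symmetric diffusions, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf33} (1997).
\bibitem{Ta90} L. Tartar, $H$-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf115} (1990).
\bibitem{Vi} C. Villani, {\it Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}

\end{document}
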